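\documentclass[envcountsame,oribibl,runningheads]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\defemph}[1]{\textbf{\textsl{#1}}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\poly}{\|\uu\|^{\mathcal{O}(1)}}
\newcommand{\CH}{\mathrm{coNP}^{\mathrm{PP}^{\mathrm{PP}^{\mathrm{PP}}}}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A Short Proof of the Positivity Theorem for\\ Simple Linear
  Recurrence Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Positivity for Simple Linear Recurrence Sequences}
\institute{}

\maketitle

\begin{abstract}
Ouaknine and Worrell proved that one can decide, within the Counting
Hierarchy, whether a simple integer linear recurrence sequence of
order at most~$9$ has no negative term. We give a short proof of their
theorem, with the same complexity bound. An inequality for one explicit
quartic polynomial replaces their zero-dimensionality lemmas and their
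quantitative real algebraic geometry.
\end{abstract}

\section{Introduction}

An integer \defemph{linear recurrence sequence (LRS)} of
\defemph{order} $k$ is a sequence $\uu=\langle u_n\rangle_{n\ge0}$
determined by integers $u_0,\ldots,u_{k-1}$ and $b_1,\ldots,b_k$, with
$b_k\ne0$, through the rule
\[
u_{n+k}=b_1u_{n+k-1}+\cdots+b_ku_n \qquad (n\ge0)\,.
\]
We write $\|\uu\|\ge2$ for the total bit length of these $2k$ integers.
The sequence is \defemph{simple} if its \defemph{characteristic
polynomial} $x^k-b_1x^{k-1}-\cdots-b_k$ has $k$ distinct roots. It is
\defemph{positive} if $u_n\ge0$ for every $n$, and the
\defemph{Positivity Problem} is to recognise the positive sequences.

No algorithm for this problem is known in general. Orders $2$ and $3$
were settled in~\cite{HHH06,LT09}. Ouaknine and Worrell then treated
all LRS of order at most~$5$~\cite{OW14} and simple LRS of order at
most~$9$~\cite{OW14s}. They also showed that positivity of all but
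finitely many terms is decidable for simple LRS of any
order~\cite{OW14a}, by a method that does not locate the exceptions.
For simple LRS that are moreover reversible, Kenison \emph{et
al.}~\cite{KNOW23} have reached order~$17$. The area is surveyed
in~\cite{Survey26}.

\medskip\noindent
\textbf{Main Result.}
We give a simpler proof of the main theorem of~\cite{OW14s}:
Positivity for simple integer LRS of order at most $9$ belongs to
$\CH$.

\medskip\noindent
\textbf{Comparison with Related Work.}
The outer framework is that of~\cite{OW14s}. The dominant part of the
sequence is regarded as a function $f$ on a torus, obtained from the
theorems of Masser and Kronecker. A sentence about the reals tests
whether $f\ge0$, Baker's theorem gives an exponential threshold, and the
terms below the threshold are checked with a PosSLP oracle.

The difficult step is to bound $f$ from below along the orbit when its
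minimum is zero. In~\cite{OW14s}, three lemmas, using Lagrange
multipliers, analytic continuation and a Vandermonde argument, show that
$f$ has finitely many minimisers. Successive quantifier eliminations
then bound the number, degrees and heights of these points. Finally, a
\L{}ojasiewicz-type growth estimate, whose constants must also be traced
through quantifier elimination, turns distance from the minimisers into
a lower bound for~$f$. We need none of these steps. We write down a
non-zero polynomial in \emph{one} variable that is small wherever $f$ is
small, and apply Baker's theorem to its linear factors. The argument is
the same whether or not $f$ attains zero, so the minimum is never
computed.

Several ingredients have earlier sources. The division into cases by
the number of multiplicative relations comes from~\cite{OW14s}, and our
Eq.~(\ref{eq-grad}) is an approximate form of the Lagrange condition
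used there. It is an instance of the classical bound on the derivative
of a non-negative function, often named after Glaeser~\cite{Gla63}. We
combine it with the polynomial from Heron's formula for the area of a
triangle. Applying Baker's theorem factor by factor to a polynomial in
$\mu^n$ is a known device; see, e.g.,~\cite{ABKOP24}. Elementary
geometry was already used to reduce a sum of powers to a single power in
the work of Mignotte, Shorey and Tijdeman~\cite{MST84} on three dominant
roots, by a trick they credit to Beukers; see~\cite{Bil25}. Our
contribution is Lem.~\ref{lem-quartic} and the shortcut it provides. It
does not remove the obstacle at order~$10$ described in~\cite{OW14s}.

Section~\ref{sec-LRS} sets up a normal form and Sec.~\ref{sec-dec}
proves the theorem. The general results that we cite are stated in
App.~\ref{app-tools}, and the quartic lemma is proved in
App.~\ref{app-quartic}.

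\section{Linear Recurrence Sequences}
\label{sec-LRS}

Fix a simple integer LRS $\uu$ of order $k\le9$. Let
$\gamma_1,\ldots,\gamma_k$ be the roots of its characteristic
polynomial, and put $K=\mathbb{Q}(\gamma_1,\ldots,\gamma_k)$. This field
has degree at most $9!$ and is closed under complex conjugation. All
constants implicit in $\mathcal{O}(1)$ are absolute and effective.

Call $\alpha\in K$ \defemph{short} if its logarithmic Weil height
satisfies $h(\alpha)\le\poly$. By Facts (H1)--(H4) of
App.~\ref{app-tools}, the $\gamma_i$ are short, a bounded number of
field operations and conjugations preserves shortness, and
\begin{equation}
\label{eq-size}
2^{-\poly}\le|\alpha|\le2^{\poly}\qquad\text{for short }\alpha\ne0\,.
\end{equation}
As $\uu$ is simple, $u_n=\sum_{i=1}^k a_i\gamma_i^n$ for all $n$. The
$a_i$ solve a $k\times k$ Vandermonde system, so they too are short.

We remove roots of unity in the usual way, by passing to subsequences.
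Only finitely many roots of unity have degree at most $9!$. Let the
absolute constant $g$ be a common multiple of their orders, and put
$M=2g$. The group $G=\{\alpha^g:\alpha\in K^\times\}$ is torsion-free:
if $\alpha^g$ is a root of unity then so is $\alpha$, whence
$\alpha^g=1$. It contains each $\gamma_i^M$ and each
$|\gamma_i^M|=(\gamma_i\overline{\gamma_i})^g$.

For $0\le s<M$, consider the subsequence
\[
v_n=u_{Mn+s}=\sum_{i=1}^k(a_i\gamma_i^s)(\gamma_i^M)^n\,.
\]
Merge terms with equal bases and delete those with coefficient zero. If
nothing is left, the subsequence is zero and can be ignored. Otherwise
let $\rho$ be the largest modulus of a remaining base, and call the
bases of that modulus the \defemph{dominant roots}. Since $v_n$ is real
and such representations are unique, the terms are permuted by
conjugation. After division by $\rho$ all bases lie in $G$, so none is
$-1$. We obtain the \defemph{normal form}
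\begin{equation}
\label{eq-nf}
\frac{v_n}{\rho^n}=f_n+r_n\,,\qquad
f_n=a+\sum_{j=1}^m\re(c_j\lambda_j^n)\,,\qquad
r_n=\sum_{j=1}^t d_j\delta_j^n\,,
\end{equation}
where $a\in\mathbb{R}$, $c_j\ne0$, $|\lambda_j|=1$ and $|\delta_j|<1$.
The numbers $a,c_j,\lambda_j,d_j,\delta_j$ are short and computable in
polynomial time. Moreover:
\begin{description}
\item[(N1)] The numbers $1,\lambda_1^{\pm1},\ldots,\lambda_m^{\pm1}$ are
  distinct, and they generate a torsion-free group $\Gamma$.
\item[(N2)] We have $2m+t\le9$, and $2m+t\le8$ if $a\ne0$. If $m=0$ then
  $a\ne0$.
\end{description}
Finally, $|\delta_j|^n\le e^{-n(1-|\delta_j|^2)/2}$. Applying
(\ref{eq-size}) to $1-\delta_j\overline{\delta_j}$ and to $d_j$, we find
$E$ with $1\le E\le2^{\poly}$ such that
\begin{equation}
\label{eq-tail}
|r_n|\le Ee^{-n/E}\qquad(n\ge0)\,.
\end{equation}

\section{Decidability and Complexity}
\label{sec-dec}

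\begin{theorem}[Ouaknine and Worrell]
\label{thm-main}
Whether a simple integer LRS of order at most $9$ is positive can be
decided in $\CH$.
\end{theorem}

\noindent
\textbf{High-Level Synopsis.}
The dominant part $f_n$ samples a function $f$ along a dense orbit in a
torus $T$. If $f$ takes a negative value, $\uu$ is not positive. If
$f\ge0$ and there is no remainder $r_n$, the subsequence is positive. In
the remaining case $m\le3$, and we show that $f_n$ is eventually at least
an inverse power of $n$, which outweighs $r_n$.

Here is the idea. If $T$ is a circle, $f$ is already a Laurent
polynomial in one variable. Otherwise, non-negativity forces the
derivatives of $f$ along $T$ to be $\mathcal{O}(\sqrt f)$. These
derivatives are linear in the imaginary parts of the $c_j\lambda_j^n$.
Up to an error $\mathcal{O}(\sqrt f)$, the squares of all the real parts
are therefore polynomials in the first real part, and one variable
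suffices again.

\subsection{The Dominant Part}
\label{sec-dom}

Fix one of the normal forms (\ref{eq-nf}). Write $\mathbb{T}$ for the
unit circle, $\vec\lambda=(\lambda_1,\ldots,\lambda_m)$, and
$\vec z^{\vec e}=z_1^{e_1}\cdots z_m^{e_m}$. Put
\[
L=\{\vec e\in\mathbb{Z}^m:\vec\lambda^{\vec e}=1\}\,,\qquad
T=\{\vec z\in\mathbb{T}^m:\vec z^{\vec e}=1\text{ for all }\vec e\in L\}\,,
\]
and $f(\vec z)=a+\sum_{j=1}^m\re(c_jz_j)$, so that
$f_n=f(\lambda_1^n,\ldots,\lambda_m^n)$. Consider the condition
\begin{equation}
\label{eq-test}
f(\vec z)\ge0\quad\text{for all }\vec z\in T\,.
\end{equation}

\begin{proposition}
\label{prop-test}
Condition (\ref{eq-test}) is decidable in polynomial time. If it fails,
then $v_n<0$ for some $n$. If it holds, then $a>0$ and $f_n\ge0$ for all
$n$.
\end{proposition}

\begin{proof}
By Thm.~\ref{thm-masser}, $L$ is generated by vectors with entries of
magnitude $\poly$. Since $m\le4$, we can list all vectors of $L$ within
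that bound in polynomial time, and these suffice to define $T$. Clear
negative exponents, separate real and imaginary parts, and specify each
real algebraic constant by its minimal polynomial and an isolating
interval. Then (\ref{eq-test}) becomes a sentence about the reals, of
polynomial size and in $4m+1\le17$ variables. Theorem~\ref{thm-renegar}
decides it in polynomial time.

If $f(\vec z)<0$ for some $\vec z\in T$, then by
Thm.~\ref{thm-kronecker} we have $f_n<f(\vec z)/2$ infinitely often.
Since $r_n\to0$, some $v_n$ is negative.

If (\ref{eq-test}) holds, then $f_n\ge0$ because the orbit lies in $T$.
For $m=0$, (N2) gives $a>0$. For $m\ge1$, averaging geometric
progressions and using (N1) gives
\[
a=\lim_{N\to\infty}\frac1N\sum_{n<N}f_n\ \ge\
\Bigl|\lim_{N\to\infty}\frac1N\sum_{n<N}f_n\lambda_1^{-n}\Bigr|
=\frac{|c_1|}2>0\,,
\]
as required. \qed
\end{proof}

\subsection{Seven or Fewer Dominant Roots}

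\begin{proposition}
\label{prop-lower}
If $m\le3$ and (\ref{eq-test}) holds, there is $B$ with $2\le B\le\poly$
such that $f_n\ge n^{-B}$ for all $n\ge B$.
\end{proposition}

\begin{proof}
We know that $a>0$ and $f_n\ge0$. If $m=0$, then $f_n=a$ and
(\ref{eq-size}) suffices. Let $m\ge1$. The group
$\Gamma\cong\mathbb{Z}^m/L$ is non-trivial and torsion-free, so $L$ has
rank at most $m-1\le2$. Hence either $\Gamma$ is infinite cyclic or $L$
has rank at most~$1$.

\smallskip
(i) \emph{$\Gamma$ is infinite cyclic.} Let $\mu$ be a generator and
write $\lambda_j=\mu^{k_j}$, where $k_j\ne0$. Then $\mu\in K$ has modulus
$1$ and is not a root of unity. As $h(\lambda_j)=|k_j|h(\mu)$, Fact (H3)
shows that $\mu$ is short and that $\kappa=\max_j|k_j|$ is at most
$\poly$. The polynomial
\[
P(z)=z^\kappa\Bigl(a+\frac12\sum_{j=1}^m
\bigl(c_jz^{k_j}+\overline{c_j}z^{-k_j}\bigr)\Bigr)
\]
has short coefficients, and that of $z^\kappa$ is $a\ne0$. Since
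$f_n=|P(\mu^n)|$, Cor.~\ref{cor-baker} gives the result.

\smallskip
(ii) \emph{$L$ has rank at most $1$.} If $L\ne\{0\}$, choose a non-zero
$\vec\ell\in L$ with entries of magnitude $\poly$, using
Thm.~\ref{thm-masser}. If $L=\{0\}$, take $\vec\ell=(1,0,\ldots,0)$. In
both cases $L\subseteq\mathbb{Q}\vec\ell$. Renumber so that $\ell_1$ is a
non-zero entry of least magnitude. Put $\ell_j=c_j=0$ for $m<j\le3$, and
let $\beta_j=\ell_j/\ell_1$ for $j=2,3$. We claim that
\begin{equation}
\label{eq-beta}
\beta_2^2+\beta_3^2\ne1\,.
\end{equation}
Indeed, each $\beta_j$ is zero or has magnitude at least $1$, so equality
would make one of them $\pm1$ and the other $0$. Then
$(\lambda_1\lambda_j^{\pm1})^{\ell_1}=1$ for some $j\ne1$, contrary to
(N1).

Given $n$, put $w_j=c_j\lambda_j^n$ for $j\le m$ and $w_j=0$ for
$m<j\le3$. If $\vec\xi\in\mathbb{R}^3$ satisfies
$\xi_1+\beta_2\xi_2+\beta_3\xi_3=0$, then $(\xi_1,\ldots,\xi_m)$ is
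orthogonal to $L$, so $(\lambda_j^ne^{i\xi_j})_{j\le m}\in T$. Thus
(\ref{eq-test}) supplies the hypothesis of Lem.~\ref{lem-quartic}, and by
(\ref{eq-size}) we may take $R=2^{\poly}$ there. The lemma gives
\[
\bigl|Q\bigl(\re(c_1\lambda_1^n)\bigr)\bigr|\le2^{\poly}\sqrt{f_n}\,.
\]
The polynomial $Q$ is built from $a$, the $\beta_j$ and the
$|w_j|^2=c_j\overline{c_j}$. It is therefore independent of $n$ and has
short coefficients. Its cubic coefficient $4a(1-\beta_2^2-\beta_3^2)$ is
non-zero by (\ref{eq-beta}). As $c_1\ne0$,
\[
P(z)=z^4\,Q\Bigl(\frac{c_1z+\overline{c_1}z^{-1}}2\Bigr)
\]
is a non-zero polynomial of degree at most $8$ with short coefficients,
and $f_n\ge2^{-\poly}|P(\lambda_1^n)|^2$. Apply Cor.~\ref{cor-baker} with
$\mu=\lambda_1$. \qed
\end{proof}

\subsection{The Decision Procedure}

Compute the normal forms of the $M$ subsequences and test
(\ref{eq-test}) for each non-zero one. If a test fails, reject. By
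Prop.~\ref{prop-test}, this takes polynomial time and the rejection is
correct.

Suppose that all tests succeed, and consider any one normal form. If
$t=0$, then $v_n=\rho^nf_n\ge0$ for all $n$; this covers the case of nine
dominant roots. If $t\ge1$, then $a>0$ and (N2) force $m\le3$, so
Prop.~\ref{prop-lower} applies. For $n\ge(B+1)^2E^2$ we have
\[
En^B\le n^{B+1}\le e^{(B+1)\sqrt n}\le e^{n/E}\,.
\]
By (\ref{eq-tail}) it follows that $|r_n|\le n^{-B}\le f_n$, and so
$v_n\ge0$.

Hence there is an effective absolute constant $C$ such that, when all
tests succeed, $u_n\ge0$ for every $n\ge2^{\|\uu\|^C}$. The procedure
branches universally over the binary integers $n<2^{\|\uu\|^C}$. On each
branch, repeated squaring of the companion matrix of $\uu$ yields an
arithmetic circuit of polynomial size for $-u_n$, and one PosSLP query
checks that $u_n\ge0$. Positivity is therefore in
$\mathrm{coNP}^{\mathrm{PosSLP}}$, which is contained in $\CH$ by
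Thm.~\ref{thm-posslp}. This proves Thm.~\ref{thm-main}. \qed

\appendix

\section{Mathematical Tools}
\label{app-tools}

We use the following standard facts about the absolute logarithmic Weil
height $h$ of algebraic numbers; see~\cite[Chap.~1]{BG06}.
\begin{description}
\item[(H1)] $h(\alpha\beta)\le h(\alpha)+h(\beta)$,
  $h(\alpha+\beta)\le h(\alpha)+h(\beta)+\log2$, and
  $h(\overline\alpha)=h(\alpha)$. For $\alpha\ne0$ and $n\in\mathbb{Z}$,
  $h(\alpha^n)=|n|h(\alpha)$. A non-zero integer $b$ has height $\log|b|$.
\item[(H2)] If $\alpha\ne0$ has degree at most $D$, then
  $e^{-Dh(\alpha)}\le|\alpha|\le e^{Dh(\alpha)}$.
\item[(H3)] There is an effective $\eta>0$ such that $h(\alpha)\ge\eta$
  whenever $\alpha\ne0$ has degree at most $9!$ and is not a root of
  unity.
\item[(H4)] Every root $\zeta$ of a non-zero polynomial $\sum_jp_jz^j$
  with algebraic coefficients satisfies $h(\zeta)\le\log2+\sum_jh(p_j)$.
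\end{description}
An algebraic number is represented by its minimal polynomial and an
isolating disc. In bounded degree, such a representation can be kept of
size polynomial in $1+h(\alpha)$. Root finding, field operations,
conjugation, equality tests and sign tests take polynomial
time~\cite{BPR06,Coh93}.

\begin{theorem}[Masser~\cite{Mas88}]
\label{thm-masser}
For all $m$ and $D$ there is an effective constant $C$ with the following
property. If $\lambda_1,\ldots,\lambda_m$ are non-zero elements of a
number field of degree at most $D$, with heights at most $A\ge1$, then
the group $\{\vec e\in\mathbb{Z}^m:\vec\lambda^{\vec e}=1\}$ is generated
by vectors with entries of magnitude at most $CA^m$.
\end{theorem}

\begin{theorem}[Kronecker; see {\cite[Chap.~VII, \S1]{Bou66}}]
\label{thm-kronecker}
Let $\vec\lambda\in\mathbb{T}^m$ and define $T$ as in
Sec.~\ref{sec-dom}. For every $N$, the set
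$\{(\lambda_1^n,\ldots,\lambda_m^n):n\ge N\}$ is a dense subset of $T$.
\end{theorem}

\begin{theorem}[Renegar~{\cite[Thm.~1.1]{Ren92}}]
\label{thm-renegar}
The truth of a prenex first-order sentence over the ordered field of
reals, in a fixed number of variables, is decidable in polynomial time.
Polynomials are given here as dense lists of binary integers.
\end{theorem}

PosSLP is the problem of deciding whether a circuit over $+,-,\times$
with input $1$ computes an integer greater than zero.

\begin{theorem}[Allender \emph{et al.}~\cite{ABKM09}]
\label{thm-posslp}
$\mathrm{PosSLP}\in\mathrm{P}^{\mathrm{PP}^{\mathrm{PP}^{\mathrm{PP}}}}$.
\end{theorem}

The version of Baker's theorem that we need is Matveev's
bound~\cite[Cor.~2.3]{Mat00} for the logarithms of $\mu$, $\zeta$ and
$-1$, with each height parameter taken to be at most $DA+\pi$. The
routine passage to multiplicative form can be found
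in~\cite[Sec.~2.3]{Bil25}.

\begin{theorem}[Baker, Matveev]
\label{thm-baker}
There is an effective absolute constant $C$ with the following property.
Let $\mu,\zeta$ be non-zero elements of a subfield of $\mathbb{C}$ of
degree $D$, with heights at most $A\ge1$. If $n\ge2$ and $\mu^n\ne\zeta$,
then $|\mu^n\zeta^{-1}-1|\ge n^{-CD^5A^2}$.
\end{theorem}

\begin{corollary}
\label{cor-baker}
Let $\mu\in K$ be short, of modulus $1$, and not a root of unity. Let
$P\in K[z]$ be non-zero, of degree at most $\poly$, with short
coefficients. Then there is $B$ with $2\le B\le\poly$ such that
$|P(\mu^n)|\ge n^{-B}$ for all $n\ge B$.
\end{corollary}

\begin{proof}
Factor $P(z)=p\prod_j(z-\zeta_j)$. Both $[K(\zeta_j):\mathbb{Q}]$ and, by
(H4), $h(\zeta_j)$ are at most $\poly$. If $\mu^n=\zeta_j$, then
$n\eta\le nh(\mu)=h(\zeta_j)$, so $n\le\poly$. For all $n\ge2$ beyond
this bound, (H2) and Thm.~\ref{thm-baker} give
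\[
|\mu^n-\zeta_j|=|\zeta_j|\,|\mu^n\zeta_j^{-1}-1|\ge n^{-\poly}
\]
if $\zeta_j\ne0$, while $|\mu^n-\zeta_j|=1$ if $\zeta_j=0$. Multiply these
$\poly$ estimates and bound $|p|$ by (\ref{eq-size}). \qed
\end{proof}

\section{The Quartic Lemma}
\label{app-quartic}

Heron's polynomial $H(s,p,q)=(s^2-p-q)^2-4pq$ satisfies
\begin{equation}
\label{eq-heron}
H(-x-y,\,x^2,\,y^2)=(2xy)^2-4x^2y^2=0\,.
\end{equation}

\begin{lemma}
\label{lem-quartic}
Let $a,\beta_2,\beta_3\in\mathbb{R}$ and $w_1,w_2,w_3\in\mathbb{C}$ have
modulus at most $R$, where $R\ge2$, and write $w_j=x_j+iy_j$. Suppose
that
\[
a+\sum_{j=1}^3\re(w_je^{i\xi_j})\ge0
\quad\text{for all real $\xi_1,\xi_2,\xi_3$ with }
\xi_1+\beta_2\xi_2+\beta_3\xi_3=0\,.
\]
Put $F=a+x_1+x_2+x_3\ge0$, and define
\begin{align*}
A_j(X)&=|w_j|^2-\beta_j^2\bigl(|w_1|^2-X^2\bigr)\qquad(j=2,3)\,,\\
Q(X)&=H\bigl(a+X,\,A_2(X),\,A_3(X)\bigr)\,.
\end{align*}
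Then $Q$ has degree at most $4$, its coefficient of $X^3$ is
$4a(1-\beta_2^2-\beta_3^2)$, and
\[
|Q(x_1)|\le R^{\mathcal{O}(1)}\sqrt F\,.
\]
\end{lemma}

\begin{proof}
The polynomial $A_2A_3$ is even and of degree at most $4$, and
\[
(a+X)^2-A_2(X)-A_3(X)=(1-\beta_2^2-\beta_3^2)X^2+2aX+\text{constant}\,.
\]
Squaring gives the first two assertions.

Fix $j\in\{2,3\}$. In the hypothesis take $\xi_j=\theta$ and
$\xi_1=-\beta_j\theta$, with the remaining coordinate zero. The result is
a non-negative function $\varphi(\theta)$ on $\mathbb{R}$ with
$\varphi(0)=F$, $\varphi'(0)=\beta_jy_1-y_j$, and
$|\varphi''|\le|w_j|+\beta_j^2|w_1|\le2R^3$. By Taylor's theorem,
\[
0\le\varphi(\theta)\le F+(\beta_jy_1-y_j)\theta+R^3\theta^2
\qquad\text{for all real }\theta\,.
\]
The discriminant of this quadratic is at most zero, that is,
\begin{equation}
\label{eq-grad}
(y_j-\beta_jy_1)^2\le4R^3F\,.
\end{equation}
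Consequently
\[
|A_j(x_1)-x_j^2|=|y_j-\beta_jy_1|\,|y_j+\beta_jy_1|\le4R^{7/2}\sqrt F\,.
\]
Also $F\le4R$, so $|(a+x_1)-(-x_2-x_3)|=F\le2R^{1/2}\sqrt F$. The two
points
\[
\bigl(a+x_1,\,A_2(x_1),\,A_3(x_1)\bigr)\qquad\text{and}\qquad
\bigl(-x_2-x_3,\,x_2^2,\,x_3^2\bigr)
\]
therefore lie within $R^{\mathcal{O}(1)}\sqrt F$ of each other, and both
have coordinates of magnitude at most $R^{\mathcal{O}(1)}$. The fixed
polynomial $H$ takes the value $Q(x_1)$ at the first point, and vanishes
at the second by (\ref{eq-heron}). The mean value theorem finishes the
proof. \qed
\end{proof}

\end{document}
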